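\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\mathrm e}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\title{D-finite Numbers and Evaluation at Singularities}
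\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
D-finite numbers are the limits of convergent P-recursive sequences. Huang and
Kauers proved that continuing a D-finite function from one ordinary point of its
equation to another produces D-finite numbers, and asked what happens at
singularities. We remove the condition at both ends: every finite limit of a
D-finite function with D-finite Taylor coefficients, at an algebraic point or at
infinity, is a D-finite number, whether the singularities involved are regular or
irregular. So are the entries of all connection matrices and Stokes matrices. The
proof yields explicit generators for the ring of D-finite numbers, and it shows
that each of them is the limit of a P-recursive sequence with error
$O(\exp(-n^{\delta}))$, for any $\delta<1/2$. Algebraic evaluation points cannot
be replaced by D-finite ones: for all but countably many~$t$, the D-finite numbers
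over $\Q(i,t)$ are not closed under inversion, exponentiation, or taking roots of
D-finite functions.

\medskip\noindent
{\em Keywords:} D-finite numbers; P-recursive sequences; irregular singularities;
Stokes matrices; multisummation.

\medskip\noindent
Mathematics Subject Classification 2020: 11Y35, 33F10, 34M30, 34M40
\end{abstract}

\section{Introduction}

A function is \emph{D-finite} if it solves a linear differential equation with
polynomial coefficients, and a sequence is \emph{P-recursive} if it solves a
linear recurrence of the same kind~\cite{Sta}. Since such objects have finite
descriptions, they provide finite descriptions for many numbers as well. Often the
most interesting of these numbers sit at the singularities of the equation. For
instance, $\zeta(3)$ is the limit of the trilogarithm at a regular singularity,
and the values of the Gamma function are limits of incomplete Gamma functions at
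an irregular one.

Several classes of such numbers have been studied. Flajolet and
Vall\'ee~\cite{FV} introduced holonomic constants, the values of D-finite
functions at algebraic points that are at worst regular singular. Fischler and
Rivoal~\cite{FR14} proved that the values of G-functions, including the finite
values at singularities, are sums of rapidly convergent G-series over~$\Q(i)$.
In~\cite{FR16} they expressed the Stokes constants of E-functions through such
values and derivatives of the Gamma function. Van der Hoeven~\cite{vdH} showed how
to evaluate D-finite functions at arbitrary singularities by accelero-summation,
and in Appendix~B of the revised version he related several classes of holonomic
constants to transition matrices. His results imply that limits at \emph{regular}
singularities over $\bar\Q$ can be rewritten as values of power series inside
their disks of convergence; see~\cite[Definition~2.4 and its footnote]{DMM}.

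The class considered here is due to Huang and Kauers~\cite{HK}.

\begin{definition}
Let $\F$ be a subfield and $R$ a subring of~$\C$. The ring $\cD_{R,\F}$ of
\emph{D-finite numbers} consists of the limits of those convergent sequences in
$R^\N$ that satisfy a nonzero linear recurrence with coefficients in~$\F[n]$. We
abbreviate $\cD_{\F,\F}$ to~$\cD_\F$.
\end{definition}

Suppose that $\F\not\subseteq\R$ and $\F\subseteq R$. The main theorem
of~\cite[Theorem~20]{HK} concerns a solution $f\in\cD_{R,\F}[[z]]$ of a
differential operator $L$ over~$\F$. It states that $f^{(k)}(\zeta)\in\cD_{R,\F}$
for $\zeta\in\bar\F$, provided that both $0$ and $\zeta$ are ordinary points
of~$L$. The first open question of that paper is whether these two conditions are
needed.

We show that neither of them is. If $f\in\cD_{R,\F}[[z]]$ is convergent and
D-finite, then every finite limit of $f^{(k)}$ at a point of
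$\bar\F\cup\{\infty\}$ belongs to $\cD_{R,\F}$ (Theorem~\ref{THM:main}). The
D-finite numbers are therefore exactly the limiting values of D-finite functions.
They also include the entries of all connection matrices and Stokes matrices
(Corollary~\ref{COR:stokes}). In view of the work just mentioned, the regular
singular case over $\bar\Q$ should be regarded as known; the main new case is that
of arbitrary irregular singularities. Its difficulty is cancellation. When $f$ is
written in a basis of solutions defined over~$\F$, the basis elements may diverge
at $0$ and may grow exponentially at~$\zeta$, although $f$ does neither. Solving a
linear system for the relevant constants does not help, because we are not allowed
to divide D-finite numbers.

We avoid this by proving a structure theorem (Theorem~\ref{THM:structure}). The
ring $\cD_\F$ is generated by the entries of transition matrices between ordinary
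points, by Laplace integrals that converge for \emph{all} solutions of the equation
involved, and by the numbers $1/\pi$ and $1/\sin\pi\alpha$ with
$\alpha\in\bar\F\setminus\Z$. Moreover, $\cD_{R,\F}$ is the $R$-span of~$\cD_\F$,
and every D-finite number has P-recursive approximations with error
$O(\exp(-n^\delta))$ for each $\delta<1/2$, however slowly its defining sequence
converges.

The next generalization one would hope for is to allow $\zeta$ itself to be a
D-finite number. This is the last question of~\cite{HK}, and we show that the
answer is negative in general. For all but countably many $t\in\C$, the ring
$\cD_{\Q(i,t)}$ is not a field, is not closed under~$\exp$, and contains no root
of $z\e^z-t$ (Corollary~\ref{COR:no}). Over~$\Q$ these questions remain open. For
the smaller ring of values of E-functions, Fischler and Rivoal~\cite{FR26} have
recently shown by a different method that it is not a field.

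Three ideas are borrowed. From~\cite{vdH} we take the use of summation through
D-finite integrands, and the recovery of regular singular data from monodromy at
the price of denominators $1-\e^{2\pi i\alpha}$. The approximation of algebraic
numbers by algebraic series comes from~\cite{FR14,HK}. The change of variable in
Proposition~\ref{PROP:approx} is a variant of one used in~\cite{FR16} to
approximate Gamma values.

\section{D-finite Functions near Singularities}

From now on, $\F$ is a subfield of~$\C$, $R$ is a subring of $\C$ containing~$\F$,
and $\K=\bar\F$ is the algebraic closure of $\F$ in~$\C$. Being D-finite or
P-recursive over $\F$ is the same as over~$\K$ \cite[Lemma~4]{HK}, and these words
always refer to these fields. We use the standard closure properties~\cite{Sta}
freely. A \emph{system} is an equation $Y'=AY$ with $A\in\K(z)^{r\times r}$. Its
\emph{ordinary points} are the points of $\C$ that are not poles of~$A$. The
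components of its solutions are D-finite, and so are the entries of the inverse of
a fundamental matrix, whose transpose solves the system with matrix~$-A^T$. An
operator $L$ of order $r$ gives rise to the companion system for
$(y,\dots,y^{(r-1)})^T$. Matrix norms are operator norms.

Let $L\in\F[z]\langle D_z\rangle$ be nonzero. A power series solution of $L$ is
determined by finitely many of its coefficients, which are subject to linear
equations over~$\F$. Hence there are indices $n_1,\dots,n_s$ and solutions
$f_1,\dots,f_s\in\F[[z]]$ such that every solution $f=\sum a_nz^n\in\C[[z]]$
satisfies
\begin{equation}\label{EQ:basis}
  f=a_{n_1}f_1+\dots+a_{n_s}f_s .
\end{equation}
The $f_j$ may diverge even when $f$ converges.

Given a system and $\zeta\in\K\cup\{\infty\}$, introduce a local variable $x$ by
$z=\zeta+x^p$, or by $z=x^{-p}$ if $\zeta=\infty$. For a suitable $p\geq1$ there is
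a formal fundamental matrix
\begin{equation}\label{EQ:formal}
  H(x)\,x^J\e^{Q(x)},\qquad H\in\GL_r(\K((x))).
\end{equation}
Here $Q$ is diagonal with entries in $x^{-1}\K[x^{-1}]$, and $J\in\K^{r\times r}$
is a Jordan matrix commuting with~$Q$ whose eigenvalues have real parts in $[0,1)$
\cite[Chapter~3]{vdPS}. The entries of $H$ and $H^{-1}$ solve systems in~$x$, so
they are D-finite. If $Q=0$, the point is at worst regular singular, we can take
$p=1$, and $H$ converges.

The \emph{levels} of an operator are the degrees in $1/z$ of the nonzero entries of
$Q$ at $\zeta=0$. They are positive rational numbers, and they can be read off from
the Newton polygon~\cite[Section~3.3]{vdPS} as follows. Put $\theta=zD_z$. Up to a
power of~$z$, the operator has the form $\sum_{j=0}^mz^jP_j(\theta)$ with
$P_0P_m\ne0$. Let $\nu$ be the least concave function on $[0,m]$ with
$\nu(j)\geq\deg P_j$ for all~$j$. Then the levels are the reciprocals of the
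positive slopes of~$\nu$.

For a D-finite series $f\in\K[[z]]$, let $\Lambda(f)$ be the set of levels of an
annihilating operator of minimal order. It is contained in the set of levels of
every annihilating operator. The description in terms of $Q$ shows that
$\Lambda(f+g)\subseteq\Lambda(f)\cup\Lambda(g)$, and that no new levels are created
by differentiating, integrating, replacing $z$ by~$cz$, or multiplying by $z$ or
by~$\e^{cz}$, where $c\in\K$. Furthermore $\Lambda(f(z^p))=p\Lambda(f)$, because
$\K(z)$ and $\K((z^p))$ are linearly disjoint over $\K(z^p)$, so that substituting
$z^p$ preserves the minimality of an operator.

We need the following facts about multisummation. For parts 1--4
see~\cite[Chapter~10]{Bal00} and~\cite{BBRS,MR}. Part~5 is the description of
multisums as iterated Laplace integrals~\cite{Bal92}.

\begin{theorem}\label{THM:multi}
For $d\in\R$, let $\cM_d\subseteq\C[[z]]$ be the set of series that are
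multisummable in direction~$d$. The sum $\cS_df$ of $f\in\cM_d$ is analytic in a
small sector with vertex $0$ around the direction~$d$.
\begin{enumerate}
\item $\cM_d$ is a $\C$-algebra closed under differentiation and integration, and
  $\cS_d$ is a homomorphism of differential algebras. On convergent series it is
  the usual sum. The asymptotic expansion of $\cS_df$ is~$f$.
\item If $f\in\cM_d$, then $f\in\cM_{d'}$ for all $d'$ close to~$d$, and the sums
  are analytic continuations of each other.
\item If $f$ is D-finite, there is an $\varepsilon>0$ such that, for all but
  finitely many $d$ modulo~$2\pi$, we have $f\in\cM_d$ and the asymptotic expansion
  holds for $|\arg z-d|\leq\varepsilon$.
\item If $f\in\cM_{pd}$ with $p\geq1$ an integer, then $f(z^p)\in\cM_d$, with sum
  $(\cS_{pd}f)(z^p)$.
\item Let $f=\sum a_nz^n$, and let $g=\sum a_nu^n/n!$ be its Borel transform.
  Suppose that $g\in\cM_d$ and that $\cS_dg$ extends to an infinite sector
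  around~$d$, where it is $O(\e^{C|u|})$. Then $f\in\cM_d$, and for small $z$ with
  $\arg z=d$,
  \[
    \cS_df(z)=\frac1z\int_0^{\e^{id}\infty}\e^{-u/z}\,\cS_dg(u)\,du .
  \]
\end{enumerate}
\end{theorem}

We extend $\cS_d$ to Laurent series in the obvious way. The next lemma controls the
growth of all solutions in the Borel plane, not only that of the solution at hand.

\begin{lemma}\label{LEM:borel}
Let $f\in\K[[z]]$ be nonzero and D-finite with $\Lambda(f)\subseteq(0,1]$. Then its
Borel transform $g$ is annihilated by an operator $M$ whose companion matrix is
bounded near infinity, and whose levels are the numbers $k/(1-k)$ with
$k\in\Lambda(f)\setminus\{1\}$.
\end{lemma}
\begin{proof}
Let $\sum_{j=0}^mz^jP_j(\theta)$ be a minimal operator for $f=\sum a_nz^n$, with
concave function~$\nu$. With $\theta=uD_u$, set
\[
  M=\sum_{j=0}^mu^jP_j(\theta)\prod_{l=0}^{m-j-1}(\theta-l).
\]
For $n\geq m$, the coefficient of $u^n$ in $M\cdot g$ is
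$\frac1{(n-m)!}\sum_jP_j(n-j)a_{n-j}=0$. For $n<m$, every term contributing to this
coefficient vanishes. Thus $M\cdot g=0$.

The $j$th term of $M$ has degree $e_j=\deg P_j+m-j$ in~$\theta$, so the concave
function of $M$ is $\nu(j)+m-j$. All slopes have decreased by one, which gives the
levels. Since $\nu$ has no slope in $(0,1)$, the new function has no slope in
$(-1,0)$. Let $\rho=\max e_j$, and let $j_0$ be the last index with $e_{j_0}=\rho$.
It follows that $j+e_j\leq j_0+\rho$ for all~$j$. Now $u^j\theta^e$ is a linear
combination of the $u^{j+l}D_u^l$ with $l\leq e$. Hence all coefficients of $M$
with respect to $D_u$ have degree at most $j_0+\rho$, and that of $D_u^\rho$ has
exactly this degree.
\end{proof}

We also need to know that a limit along a ray can be read off from the formal
expansion, even if some terms oscillate on that ray.

\begin{lemma}\label{LEM:limit}
Consider a finite sum
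\[
  F(x)=\sum_{q,\alpha,k}\e^{q(x)}x^\alpha(\log x)^k\,\cS_dh_{q,\alpha,k}(x),
\]
where $q\in x^{-1}\C[x^{-1}]$, $0\leq\re\alpha<1$, $k\in\N$, and the
$h_{q,\alpha,k}$ are Laurent series multisummable in direction~$d$. Suppose that
their asymptotic expansions hold on the ray $\arg x=d_0$. If $F(x)\to\xi\in\C$ as
$x\to0$ on this ray, then $\xi=[x^0]h_{0,0,0}$.
\end{lemma}
\begin{proof}
After subtracting $\xi$ from $h_{0,0,0}$, we may assume $\xi=0$. Terms with
$h_{q,\alpha,k}=0$ vanish identically, and we may assume that there are others. Put
$x=\e^{-s+id_0}$. As $s\to+\infty$, these other terms are asymptotically equivalent
to $c_js^{k_j}\e^{\psi_j(s)}$, where $c_j\neq0$ and $\psi_j$ is a linear
combination of $s,\e^s,\e^{2s},\dots$. The pairs $(\psi_j,k_j)$ are distinct. Any
two of the functions $1$ and $m_j=s^{k_j}\e^{\re\psi_j}$ either coincide or have a
quotient tending to $0$ or~$\infty$. If $m$ is the largest of the~$m_j$, then
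\[
  F/m=\sum_{j:\,m_j=m}c_j\e^{i\im\psi_j}+o(1).
\]
For two different indices $j,l$ in this sum, $\chi=\im(\psi_j-\psi_l)$ is a nonzero
real linear combination of $s,\e^s,\e^{2s},\dots$. So $\chi'$ is eventually
monotone and bounded away from zero, and integration by parts gives
$\int_{s_0}^T\e^{i\chi}ds=O(1)$. The mean of $|F/m|^2$ over $[s_0,T]$ therefore
tends to $\sum_{m_j=m}|c_j|^2>0$. As $F\to0$, this forces $m\to0$. Hence every term
of $F$ tends to zero, in particular $\cS_dh_{0,0,0}$, and so $[x^0]h_{0,0,0}=0$.
\end{proof}

\section{Transition Values and Laplace Values}

We first study some special numbers, which will turn out to generate all the
others.

\begin{definition}\label{DEF:ring}
Let $0<\eta<1$.
\begin{enumerate}
\item A \emph{transition value} is an entry of $Y(b)$, where $Y$ solves a system,
  $Y(a)=I$, and $Y$ is continued from $a\in\K$ to $b\in\K$ along a path of ordinary
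  points.
\item A \emph{Laplace value} is an entry of $\int_0^\infty\e^{-u}Y(u)\,du$, where
  $Y(0)=I$ and $Y$ solves a system whose matrix satisfies $\|A(u)\|\leq\eta$ for
  $\re u\geq-1$.
\item $\cR_\eta$ is the ring generated by the transition values, the Laplace
  values, $1/\pi$, and the numbers $1/\sin\pi\alpha$ with $\alpha\in\K\setminus\Z$.
\end{enumerate}
\end{definition}

In part~2, Gronwall's inequality gives $\|Y(u)\|\leq\e^{\eta|u|}$ for
$\re u\geq-1$, so the integral converges. Examples of transition values are the
elements of~$\K$, the number $2\pi i$, and all determinations of $\e^c$, $\log c$
and $c^\alpha$ for $c,\alpha\in\K$ with $c\neq0$.

For $0<\delta<1$, let $\cE_\delta$ be the set of all $\xi$ such that
$a_n=\xi+O(\exp(-n^\delta))$ for some P-recursive sequence $(a_n)\in\F^\N$. This is
a subring of~$\cD_\F$.

\begin{lemma}\label{LEM:descent}
Assume $\F\not\subseteq\R$. Let $g$ be a D-finite series with coefficients in a
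finite extension $\F(\vartheta)$, all of whose conjugates over $\F$ have a positive
radius of convergence. If the sums $s_n$ of its first $n$ coefficients satisfy
$s_n=\xi+O(\exp(-n^\delta))$, then $\xi\in\cE_\delta$.
\end{lemma}
\begin{proof}
Write $s_n=\sum_{j<e}s_{j,n}\vartheta^j$ with $s_{j,n}\in\F$ and
$e=[\F(\vartheta):\F]$. A recurrence over $\F$ for $(s_n)$ also holds for each
$(s_{j,n})_n$. The $s_{j,n}$ are fixed linear combinations of the conjugates
of~$s_n$, so they are $O(C^n)$ for some $C\geq1$. By~\cite[Lemma~10]{HK},
$\vartheta$ is the value at $1$ of an algebraic series in $\F[[z]]$ with radius of
convergence greater than one. Taking every $m$th partial sum, with $m$ large, we
get a P-recursive sequence $\vartheta_n=\vartheta+O((2C)^{-n})$ in~$\F$. Then
$\sum_js_{j,n}\vartheta_n^j=s_n+O(2^{-n})$ is P-recursive and has its terms
in~$\F$.
\end{proof}

\begin{proposition}\label{PROP:approx}
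Assume $\F\not\subseteq\R$, and let $0<\delta<1/2$. Then
$\cR_\eta\subseteq\cE_\delta$ for all sufficiently small~$\eta$.
\end{proposition}
\begin{proof}
We go through the generators. A transition matrix is a product of transition
matrices along segments $[a,b]$ with $a,b\in\K$ which are so short that the
solution $Y(a+(b-a)z)$ has radius of convergence greater than one.
Lemma~\ref{LEM:descent} applies to its entries, because their conjugates are again
solutions of systems at an ordinary point. So transition values lie
in~$\cE_\delta$.

Ramanujan's series $1/\pi=\sum_n\binom{2n}n^3(42n+5)/2^{12n+4}$ \cite{Ram} shows
that $1/\pi\in\cE_\delta$. Splitting the integral
$\pi/\sin\pi\alpha=\int_0^1u^{\alpha-1}(1-u)^{-\alpha}du$ at $1/2$ gives
\[
  \frac\pi{\sin\pi\alpha}=2^{-\alpha}b(\alpha)+2^{\alpha-1}b(1-\alpha),\qquad
  b(\alpha)=\sum_{n=0}^\infty\frac{(\alpha)_n}{n!\,(n+\alpha)\,2^n},
\]
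first for $0<\re\alpha<1$ and then, by continuation, for all $\alpha\notin\Z$.
Lemma~\ref{LEM:descent} applies to both series, so $1/\sin\pi\alpha\in\cE_\delta$
for $\alpha\in\K\setminus\Z$.

For the Laplace values, choose a rational $\kappa\in(0,1)$ with
$\delta<\kappa/(1+\kappa)$ and an angle $\beta\in(\pi/2,\pi)$ with
$\kappa\beta<\pi/2$. Let $\eta<\cos\kappa\beta$. For an entry $y$ of a matrix $Y$
as in part~2 of Definition~\ref{DEF:ring}, put
\[
  g(z)=\int_0^{\phi(z)}\e^{-u}y(u)\,du,\qquad
  \phi(z)=(1-z)^{-\kappa}-1\in z\Q[[z]].
\]
This is a D-finite series over a finite extension of~$\F$. Its conjugates have the
same form, with a conjugate system for which $0$ is still ordinary, so they
converge near zero.

On $\Delta=\{z\neq1:|\arg(1-z)|\leq\beta\}$ we have
$\re\phi(z)+1\geq|1-z|^{-\kappa}\cos\kappa\beta$. Together with
$|y(u)|\leq\e^{\eta|u|}$, this shows that $g$ is analytic on $\Delta$ and that
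$g'(z)=O(\exp(-c|1-z|^{-\kappa}))$ there, for some $c>0$. Apply Cauchy's formula on
the boundary of $\Delta\cap\{|z|\leq2\}$. On its two segments
$z=1-\rho\e^{\pm i\beta}$ we have $|z|\geq1+\rho|\cos\beta|\geq\e^{c'\rho}$ with
$c'>0$. Thus, for some $c''>0$,
\[
  [z^n]g'=O(2^{-n})+O\Bigl(\sup_{\rho>0}\exp(-c\rho^{-\kappa}-c'n\rho)\Bigr)
  =O\bigl(\exp(-c''n^{\kappa/(1+\kappa)})\bigr).
\]
The coefficient sums of $g$ therefore converge with error $O(\exp(-n^\delta))$. By
Abel's theorem their limit is
$\lim_{z\to1^-}g(z)=\int_0^\infty\e^{-u}y(u)\,du$, and Lemma~\ref{LEM:descent}
finishes the proof.
\end{proof}

\section{D-finite Numbers at Singularities}

We now show that $\cR_\eta$ contains all the constants that arise at singularities.
Fix $\eta\in(0,1)$ and write $\cR=\cR_\eta$. Call an analytic function $f$ on a
domain $U$ \emph{admissible} if it is D-finite and, for all but finitely many
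$z\in U\cap\K$, all the derivatives $f^{(k)}(z)$, $k\geq0$, lie in~$\cR$. A vector
or matrix is admissible if its entries are.

\begin{lemma}\label{LEM:adm}\leavevmode
\begin{enumerate}
\item If a solution of a system takes a value in $\cR^r$ at one ordinary point
  in~$\K$, then all its branches do so at all ordinary points in~$\K$, and they are
  admissible.
\item The admissible functions on a domain form an $\cR$-algebra. Admissibility is
  preserved by differentiation, analytic continuation, and substitution of a
  nonconstant algebraic function over~$\K$. The functions $\e^z$, $\log z$ and
  $z^\alpha$ with $\alpha\in\K$ are admissible.
\item If $f$ is admissible, then $\int_\gamma f\in\cR$ for every path $\gamma$ with
  endpoints in $\K$ that avoids the singularities of an annihilating operator $L$
  of~$f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part~1, multiply by transition matrices and use the system to compute the
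derivatives. Part~2 follows from the product and chain rules, and from part~1
applied to companion systems. For part~3, apply part~1 first to the companion
system of $L$ and then to that of~$LD_z$.
\end{proof}

\begin{lemma}\label{LEM:regular}
If $f\in\K[[z]]$ is D-finite and $\Lambda(f)=\emptyset$, then $f$ converges and is
admissible.
\end{lemma}
\begin{proof}
The companion system of a minimal operator for $f$ has a fundamental matrix
$H(z)z^J$ as in~\eqref{EQ:formal}, with $H$ convergent. The vector
$v=H^{-1}(f,\dots,f^{(r-1)})^T\in\K((z))^r$ satisfies $zv'=Jv$. Since $J$ has no
nonzero integer eigenvalue, $v\in\K^r$. So it suffices to show that $H$ is
admissible.

A long enough truncation $T\in\GL_r(\K(z))$ of $H$ satisfies $H=TH_1$ with
$H_1=I+O(z)$. Then $Y=H_1z^J$ is again a fundamental matrix of a system. Take a
small rational $z_0>0$ and put $C=Y(z_0)$ and $W=YC^{-1}$. Since $W(z_0)=I$, both
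$W$ and $W^{-1}$ are admissible. The transition matrix along the circle $|z|=z_0$
is $C\e^{2\pi iJ}C^{-1}$, so this matrix has entries in~$\cR$.

For distinct eigenvalues $\alpha,\beta$ of~$J$, the number
$\e^{2\pi i\alpha}-\e^{2\pi i\beta}=2i\e^{\pi i(\alpha+\beta)}\sin\pi(\alpha-\beta)$
is a unit of~$\cR$. By the Chinese remainder theorem, there is a $P\in\cR[X]$ with
\[
  P\equiv\alpha+\frac1{2\pi i}\sum_{k=1}^{r-1}\frac{(-1)^{k-1}}k
  (\e^{-2\pi i\alpha}X-1)^k\pmod{(X-\e^{2\pi i\alpha})^r}
\]
for every eigenvalue~$\alpha$. Then $P(\e^{2\pi iJ})=J$, and hence
$N=CJC^{-1}=P(C\e^{2\pi iJ}C^{-1})$ has entries in~$\cR$. By Hermite interpolation,
$z^N$ is a polynomial in $N$ whose coefficients are $\K$-linear combinations of
functions $z^\alpha(\log z)^k$ with $\alpha\in\K$. Therefore
$z^NW^{-1}=CH_1^{-1}$ is admissible. This matrix is analytic at zero, so
\[
  C=\frac1{2\pi i}\oint CH_1(z)^{-1}\,\frac{dz}z\in\cR^{r\times r}
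\]
by part~3 of Lemma~\ref{LEM:adm}, applied to a small circle of rational radius.
Consequently $H=TWCz^{-J}$ is admissible.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{PROP:sum}
If $f\in\K[[z]]\cap\cM_d$ is D-finite, then $\cS_df$ is admissible.
\end{proposition}
\begin{proof}
We use induction on $\ell=|\Lambda(f)|$. The case $\ell=0$ is
Lemma~\ref{LEM:regular}. Let $\ell\geq1$, and assume the claim for series with
fewer than $\ell$ levels. By part~2 of Theorem~\ref{THM:multi}, we are free to move
$d$ slightly. In particular, we may assume that $\omega=\e^{id}$ is a root of
unity, and that $d$ avoids any finite set of directions we wish.

\smallskip
\emph{Step 1.} We prove the claim for every $f$ with $\Lambda(f)\subseteq\Sigma$,
where $\Sigma$ is a set of $\ell$ positive numbers with maximum~$1$. The
derivatives of $f$ satisfy the same condition. By part~1 of Lemma~\ref{LEM:adm}, it
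suffices to show that finitely many of them have sums with values in $\cR$ at a
common ordinary point. So it is enough to prove, for all but finitely many
directions $d\in\pi\Q$ modulo $2\pi$, that $\cS_df(z_0)\in\cR$ for
$z_0=\varepsilon\omega$ and all sufficiently small rational $\varepsilon>0$.

We may assume $f\ne0$. Let $g$ and $M$ be as in Lemma~\ref{LEM:borel}, and let $B$
be the companion matrix of~$M$. Choose $C$ such that $\|B(u)\|\leq C$ for
$|u|\geq C$. We may assume that $g\in\cM_d$ and that the ray $\omega\R_{>0}$
contains no singularity of~$M$. Since $g$ has fewer than $\ell$ levels, $G=\cS_dg$
is admissible. As a solution of~$M$, it extends to an infinite sector around the
ray, where it is $O(\e^{C|u|})$. Put $u_0=N\omega$ with an integer $N\geq C+1$.
Part~5 of Theorem~\ref{THM:multi} gives
\begin{equation}\label{EQ:split}
  \cS_df(z_0)=\frac1{z_0}\int_0^{u_0}\e^{-u/z_0}G(u)\,du
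  +\e^{-u_0/z_0}\int_0^\infty\e^{-v}G(u_0+z_0v)\,dv .
\end{equation}

The formal primitive $\int_0^u\e^{-w/z_0}g(w)\,dw\in\K[[u]]$ is D-finite, belongs
to~$\cM_d$, and has fewer than $\ell$ levels. Its sum
$\int_0^u\e^{-w/z_0}G(w)\,dw$ is thus admissible, and takes a value in $\cR$ at
some point $u_1\in\K$ of the ray. The integral from $u_1$ to $u_0$ lies in $\cR$ by
part~3 of Lemma~\ref{LEM:adm}. So the first term of~\eqref{EQ:split} is in~$\cR$.

For the second term, let $\rho$ be the order of~$M$. The vector
$(G,\dots,G^{(\rho-1)})^T(u_0+z_0v)$ has its value at $v=0$ in~$\cR^\rho$, and it
solves the system in $v$ with matrix $A(v)=z_0B(u_0+z_0v)$. Suppose that
$\varepsilon\leq\min(1,\eta/C)$. For $\re v\geq-1$ we then have
$|u_0+z_0v|=|N+\varepsilon v|\geq C$, and hence $\|A(v)\|\leq\eta$. The second term
of~\eqref{EQ:split} is therefore an $\cR$-linear combination of Laplace values.

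\smallskip
\emph{Step 2.} Now let $f$ be any series with $\ell$ levels, and let $p/m$ be the
largest of them. Write
\[
  f(z^m)=\sum_{j=0}^{p-1}z^jf_j(z^p)
\]
with D-finite series $f_j\in\K[[z]]$. Each $z^jf_j(z^p)$ is a $\K$-linear
combination of the series $f((cz)^m)$ with $c^p=1$. Hence
$\Lambda(f_j)\subseteq\frac mp\Lambda(f)$, and Step~1 applies to the~$f_j$. We may
assume that they all belong to $\cM_{pd/m}$. By part~4 of Theorem~\ref{THM:multi},
\[
  (\cS_df)(z^m)=\sum_{j=0}^{p-1}z^j\,(\cS_{pd/m}f_j)(z^p),
\]
and part~2 of Lemma~\ref{LEM:adm} shows that $\cS_df$ is admissible.
\end{proof}

Given a formal solution~\eqref{EQ:formal} at~$\zeta$ and a direction $d$ in which
$H$ and $H^{-1}$ are multisummable, we obtain a fundamental matrix
\begin{equation}\label{EQ:sectorial}
  Y_{\zeta,d}=\cS_d(H)\,x^J\e^{Q},\qquad
  Y_{\zeta,d}^{-1}=\e^{-Q}x^{-J}\,\cS_d(H^{-1}).
\end{equation}
By Proposition~\ref{PROP:sum}, both matrices are admissible as functions of~$x$,
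and hence as functions of~$z$.

By a \emph{path to}~$\zeta$ we mean a polygonal path from $0$ to~$\zeta$. For
$\zeta=\infty$, its last piece is required to lie on a ray through the origin.

\begin{proposition}\label{PROP:lambda}
Let $L$ and $n_1,\dots,n_s$ be as in~\eqref{EQ:basis}, and let $\gamma$ be a path
to $\zeta\in\K\cup\{\infty\}$ that meets no singularity of $L$ except possibly at
its ends. Then there are $\lambda_1,\dots,\lambda_s\in\cR$ with the following
property. If a convergent solution $\sum a_nz^n\in\C[[z]]$ of~$L$, continued
along~$\gamma$, has a finite limit at~$\zeta$, then this limit is
$\lambda_1a_{n_1}+\dots+\lambda_sa_{n_s}$.
\end{proposition}
\begin{proof}
By part~3 of Theorem~\ref{THM:multi}, there is a direction $d$ close to that of the
first segment of~$\gamma$ such that the sums $y_j=\cS_df_j$ of the series
in~\eqref{EQ:basis} are defined at the beginning of~$\gamma$. They are admissible
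solutions of~$L$. Applying $\cS_d$ to~\eqref{EQ:basis}, we get
$f=\sum_ja_{n_j}y_j$ for every convergent solution $f=\sum a_nz^n$.

On the last piece of~$\gamma$, the local variable $x$ has a constant
argument~$d_0$. Choose $d'$ close to $d_0$ such that the matrix $Y_{\zeta,d'}$ for
the companion system of $L$ is defined and the asymptotic expansion of
$\cS_{d'}(H)$ holds for $\arg x=d_0$. For a solution $y$ of $L$ along~$\gamma$,
write $(y,\dots,y^{(r-1)})^T=Y_{\zeta,d'}\,c(y)$ with $c(y)\in\C^r$. Expanding the
first row puts $y$ into the form of Lemma~\ref{LEM:limit}, and the coefficient
$\lambda(y)=[x^0]h_{0,0,0}$ is a fixed linear form in $c(y)$ with coefficients
in~$\K$. Since $Y_{\zeta,d'}^{-1}$ and $y_j$ are admissible, the constant vector
$c(y_j)$ lies in~$\cR^r$. Hence $\lambda_j=\lambda(y_j)\in\cR$. By
Lemma~\ref{LEM:limit}, a finite limit of $f$ equals
$\lambda(f)=\sum_j\lambda_ja_{n_j}$.
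\end{proof}

If $f$ can be continued along a path that passes through singularities of~$L$, we
can make small detours around them without changing the limit. So the assumption on
$\gamma$ is no restriction.

\begin{theorem}\label{THM:structure}
Let $\F$ be a subfield of $\C$ and $R$ a subring of $\C$ containing~$\F$.
\begin{enumerate}
\item The ring $\cR=\cR_\eta$ does not depend on~$\eta$. If $\F\not\subseteq\R$,
  then $\cD_\F=\cR$. If $\F\subseteq\R$, then $\cD_\F+i\cD_\F=\cR$.
\item $\cD_{R,\F}$ is the set of finite sums $\sum_jr_j\xi_j$ with $r_j\in R$ and
  $\xi_j\in\cD_\F$.
\item For every $\xi\in\cD_{R,\F}$ and every $\delta\in(0,1/2)$, there is a
  P-recursive sequence $(a_n)\in R^\N$ with $a_n=\xi+O(\exp(-n^\delta))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every Laplace value is the limit at infinity of a D-finite series
$\int_0^z\e^{-u}y(u)\,du\in\K[[z]]$. By Proposition~\ref{PROP:lambda}, it lies in
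$\cR_{\eta'}$ for every~$\eta'$. So $\cR_\eta$ does not depend on~$\eta$.

Let $\xi$ be the limit of a P-recursive sequence $(b_n)\in R^\N$. The series
$f=(1-z)\sum b_nz^n=\sum a_nz^n\in R[[z]]$ is D-finite and analytic in the unit
disk, and $f(z)\to\xi$ as $z\to1^-$ by Abel's theorem.
Proposition~\ref{PROP:lambda} gives
\begin{equation}\label{EQ:xi}
  \xi=\sum_j\lambda_ja_{n_j}\qquad\text{with }\lambda_j\in\cR,\ a_{n_j}\in R .
\end{equation}
Suppose first that $\F\not\subseteq\R$. Taking $R=\F$ and using
Proposition~\ref{PROP:approx}, we find
$\cD_\F\subseteq\cR\subseteq\cE_\delta\subseteq\cD_\F$. This proves part~1, and
parts 2 and~3 follow from~\eqref{EQ:xi}.

Now suppose that $\F\subseteq\R$. The real and imaginary parts of a P-recursive
sequence in $\F(i)$ are P-recursive sequences in~$\F$. So the first case, applied
to~$\F(i)$, gives $\cR=\cD_\F+i\cD_\F$ and $\cD_\F=\cE_\delta$. The series
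$\sum\bar a_nz^n$ solves the same operator over $\F$ as~$f$, and it tends to
$\bar\xi$ as $z\to1^-$. Thus $\bar\xi=\sum_j\lambda_j\bar a_{n_j}$ with the
same~$\lambda_j$. Conjugating and averaging with~\eqref{EQ:xi}, we get
$\xi=\sum_j\re(\lambda_j)a_{n_j}$, where $\re(\lambda_j)\in\cD_\F$. Parts 2 and~3
follow as before.
\end{proof}

In particular, $\cD_{\bar\Q}=\cD_\Q+i\cD_\Q$. Part~2 also shows that the
construction cannot be iterated to give more: if a convergent sequence of elements
of $\cD_{R,\F}$ is P-recursive over~$\F$, its limit is again in~$\cD_{R,\F}$. We
come to the main result.

\begin{theorem}\label{THM:main}
Let $\F$ be a subfield of $\C$ and $R$ a subring of $\C$ containing~$\F$. Let
$f\in\cD_{R,\F}[[z]]$ be analytic at zero and D-finite over~$\F$, let
$\zeta\in\bar\F\cup\{\infty\}$, and let $k\in\N$. Suppose that $f^{(k)}$, continued
along some path to~$\zeta$, has a finite limit $\xi$ at~$\zeta$. Then
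$\xi\in\cD_{R,\F}$ if $\F\not\subseteq\R$, and $\xi\in\cD_{R,\F}+i\cD_{R,\F}$ if
$\F\subseteq\R$.
\end{theorem}
\begin{proof}
The series $f^{(k)}$ is D-finite and has its coefficients in the ring~$\cD_{R,\F}$.
By Proposition~\ref{PROP:lambda}, $\xi$ is an $\cR$-linear combination of finitely
many of them. Now apply part~1 of Theorem~\ref{THM:structure} and the inclusion
$\cD_\F\subseteq\cD_{R,\F}$.
\end{proof}

Conversely, every element of $\cD_{R,\F}$ is such a limit~\cite[Theorem~13]{HK}.
The hypothesis $\F\subseteq R$ cannot be dropped, as $\cD_{\Z,\F}=\Z$. The next
corollary covers divergent series and solutions that have no limit.

\begin{corollary}\label{COR:stokes}
Assume $\F\not\subseteq\R$. For every system, each branch of each
matrix~\eqref{EQ:sectorial} takes values in $\GL_r(\cD_\F)$ at all ordinary points
in~$\K$. The connection matrix between any two of them along any path of ordinary
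points, in particular every Stokes matrix, belongs to $\GL_r(\cD_\F)$.
\end{corollary}
\begin{proof}
The matrices $Y_{\zeta,d}$ and their inverses are admissible and $\cR=\cD_\F$, so
part~1 of Lemma~\ref{LEM:adm} gives the first claim. For the second, evaluate
$Y_{\zeta,d}^{-1}Y_{\zeta',d'}$ at an ordinary point in~$\K$.
\end{proof}

\begin{example}\label{EX:gamma}\leavevmode
\begin{enumerate}
\item Assume $\F\not\subseteq\R$, and let $\alpha\in\K\setminus\Z$. Then
  \[
    \Gamma(\alpha)=\sum_{n=0}^\infty\frac{(-1)^n}{n!\,(n+\alpha)}
    +\frac1\e\lim_{z\to+\infty}\int_0^z(1+u)^{\alpha-1}\e^{-u}\,du\in\cD_\F ,
  \]
  and $1/\Gamma(\alpha)=\Gamma(1-\alpha)\sin(\pi\alpha)/\pi\in\cD_\F$. For
  instance, $\Gamma(\sqrt2)$ and its reciprocal are limits of P-recursive sequences
  of rational numbers.
\item By part~1, the Taylor coefficients of the Airy function lie in~$\cD_\Q$.
  Theorem~\ref{THM:main} then gives $\int_0^\infty\Ai(u)^m\,du\in\cD_\Q$ for all
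  $m\geq1$. Here the singularity at infinity is irregular, and convergence is due
  to cancellation between solutions over $\Q$ that grow exponentially.
\end{enumerate}
\end{example}

\section{D-finite Arguments}

In this section we show that $\bar\F$ cannot be replaced by $\cD_\F$ as the set of
evaluation points in Theorem~\ref{THM:main}. Put $\F_t=\Q(i,t)$. Call an analytic
function on a disk \emph{tame} if there is a finite set $S\subset\bar\Q$ such that
the function can be continued meromorphically along every path in $\C\setminus S$
starting in the disk, with poles at algebraic points only. Sums and products of
tame functions are tame.

\begin{theorem}\label{THM:tame}
Let $\psi$ be analytic on a disk~$U$. If $\psi(t)\in\cD_{\F_t}$ for uncountably
many $t\in U$, then $\psi$ is tame.
\end{theorem}
\begin{proof}
We construct a countable family of tame functions, defined on disks with rational
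center and radius, such that for every transcendental~$t_0$, each generator of the
ring $\cR_{1/2}=\cD_{\F_{t_0}}$ is the value at $t_0$ of some member. Closing the
family under restriction to such disks and under ring operations keeps it
countable. Then $\psi$ agrees with a single member at uncountably many points, and
the theorem follows from the identity theorem.

Fix a transcendental~$t_0$. A nonzero algebraic function over $\Q(t)$ has only
finitely many zeros, poles and branch points, and they are algebraic numbers. So
evaluation at $t_0$ is an isomorphism from the field of germs of such functions at
$t_0$ onto $\K=\overline{\F_{t_0}}$. We use it to let any finite set of data over
$\K$ depend on~$t$; there are only countably many resulting families. Outside a
finite set $S\subset\bar\Q$, all branches of the data are analytic, and any
prescribed finite set of inequations that hold at $t_0$ continue to hold.

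\smallskip
\emph{The explicit generators.} The constant $1/\pi$ is tame. So is
$1/\sin\pi\alpha(t)$, because a nonconstant $\alpha(t)$ takes integer values at
algebraic points only.

\smallskip
\emph{Transition values.} We may take the path from $a$ to $b$ to be polygonal with
inner vertices in~$\Q(i)$, which leaves countably many choices. Choose $S$ such
that those among the points $a(t)$, $b(t)$ and the poles of $A(z,t)$ that are
distinct at $t_0$ remain distinct off~$S$. When $t$ moves along a path in
$\C\setminus S$, the motion of these finitely many points extends to a compactly
supported isotopy of~$\C$, which carries the path from $a$ to $b$ along. The
transition matrix along the moving path is locally analytic in~$t$, because
solutions of differential equations depend analytically on parameters. This is the
required continuation.

\smallskip
\emph{Laplace values.} The integral may diverge when $t$ moves, so we introduce a
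second variable. Let $p(u)$ be the monic common denominator of the entries of~$A$,
and let $m$ be its degree. If $m=0$, then $A$ is constant and the Laplace value
lies in~$\K$, so assume $m\geq1$. Write $pA=\sum_{j=0}^mA_ju^j$, where
$A_m=A(\infty)$. For $t$ near $t_0$ and $\re x>3/4$, the integral
\[
  \Phi(x,t)=\int_0^\infty\e^{-xu}Y(u,t)\,du
\]
is analytic, and we have to continue $\Phi(1,t)$. The Laplace transform of
$pY'=pAY$ reads
\[
  p(-D_x)\cdot(x\Phi)-\sum_{j=0}^mA_j(-D_x)^j\cdot\Phi=p(0)I .
\]
The coefficient of $D_x^m\Phi$ in this equation is $(-1)^m(xI-A_m)$. Hence the
block column $Z=(I,\Phi,\dots,D_x^{m-1}\Phi)$ solves a system in $x$ whose poles
are among the eigenvalues of~$A_m$. At $t_0$ these have modulus at most~$1/2$.
Choose $S$ such that, off~$S$, the distinct roots of $p$ remain distinct and
nonzero, and the distinct eigenvalues of $A_m$ remain distinct and different
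from~$1$.

Let $\tau$ be a path in $\C\setminus S$ starting at~$t_0$. Choose an integer $X$
greater than $1+\|A_m(t)\|$ everywhere along~$\tau$. Near $t_0$ we have
\[
  Z(1,t)=T(t)\,Z(X,t),
\]
where $T$ is the transition matrix along the segment from $X$ to~$1$. No eigenvalue
meets $X$ along~$\tau$, so $T$ can be continued along $\tau$ as above. The blocks
$\int_0^\infty(-u)^k\e^{-Xu}Y(u,t)\,du$ of $Z(X,t)$ can be continued too. Indeed, a
compactly supported isotopy fixing $0$ keeps the path of integration away from the
roots of $p$ and leaves its far end on the positive axis. There
$\|A(u,t)\|\leq X-\frac12$, so the integrals converge locally uniformly in~$t$.
Thus $\Phi(1,t)$ can be continued along~$\tau$. Since $S$ does not depend
on~$\tau$, it is tame.
\end{proof}

\begin{corollary}\label{COR:no}
For all but countably many $t\in\C$, the following statements hold.
\begin{enumerate}
\item $t-\pi\in\cD_{\F_t}$, but $1/(t-\pi)\notin\cD_{\F_t}$. In particular,
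  $\cD_{\F_t}$ is not a field.
\item $\Gamma(t)\in\cD_{\F_t}$, but $\exp(\Gamma(t))\notin\cD_{\F_t}$.
\item No root of the D-finite function $z\e^z-t$ belongs to~$\cD_{\F_t}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The membership claims follow from $\pi\in\cR$ and Example~\ref{EX:gamma}. Each of
the remaining numbers is, with countably many exceptions, a value of one of
countably many analytic functions on disks. By Theorem~\ref{THM:tame}, it suffices
to show that these functions are not tame. The function $1/(t-\pi)$ has a pole at a
transcendental point, and $\exp(\Gamma(t))$ has infinitely many essential
singularities.

Finally, suppose that a local inverse $\psi$ of $w(z)=z\e^z$ is tame, with
exceptional set~$S$. As $w(-1)=-1/\e$ is transcendental, the countable set
$w^{-1}(S)$ does not contain~$-1$. Choose a path from a value of $\psi$ to $-1$
that avoids this set and meets $-1$ only at its end. The continuation of $\psi$
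along the image of this path under~$w$ is analytic at $-1/\e$, with value~$-1$.
This contradicts the identity $(1+\psi)\e^\psi\psi'=1$.
\end{proof}

The proof of Theorem~\ref{THM:tame} also shows that transition values give rise to
functions without poles off~$S$. Since $\Gamma$ has infinitely many poles,
$\Gamma(t)$ lies outside the ring generated by the transition values over~$\F_t$,
for all but countably many~$t$. So singularities really contribute new numbers:
starting from~$\bar\F_t$, no amount of evaluation between ordinary points produces
all of~$\cD_{\F_t}$.

\section{Open Questions}

Evaluation at singularities is settled by Theorem~\ref{THM:main}. Two related
problems are not settled here.

\smallskip\noindent
{\bf The rational ground field.}
The counterexamples in Corollary~\ref{COR:no} rule out closure theorems for
quotients, compositions and roots that hold over every ground field. They rely on a
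transcendental parameter, and they do not decide whether $\cD_\Q$ is a field, or
whether it contains $1/\log2$.

\smallskip\noindent
{\bf Speed of convergence.}
All generators in Definition~\ref{DEF:ring} except the Laplace values are limits of
geometrically convergent P-recursive sequences. We have not been able to prove or
disprove that the same holds for the Laplace values, nor to decide whether the
bound $1/2$ in Theorem~\ref{THM:structure} is optimal. Geometric convergence would
make every D-finite number the value of a D-finite series over $\bar\F$ inside its
disk of convergence. Euler's constant and $\Gamma(1/3)$ are natural test cases.

\begin{thebibliography}{99}

\bibitem{Bal92}
W.~Balser, Summation of formal power series through iterated Laplace integrals,
\emph{Math. Scand.} 70 (1992), 161--171.

\bibitem{Bal00}
W.~Balser, \emph{Formal Power Series and Linear Systems of Meromorphic Ordinary
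Differential Equations}, Springer, 2000.

\bibitem{BBRS}
W.~Balser, B.~L.~J. Braaksma, J.-P. Ramis and Y.~Sibuya, Multisummability of formal
power series solutions of linear ordinary differential equations,
\emph{Asymptotic Anal.} 5 (1991), 27--45.

\bibitem{DMM}
R.~Dong, S.~Melczer and M.~Mezzarobba, Computing error bounds for asymptotic
expansions of regular P-recursive sequences, arXiv:2212.11742.

\bibitem{FR14}
S.~Fischler and T.~Rivoal, On the values of G-functions,
\emph{Comment. Math. Helv.} 89 (2014), 313--341.

\bibitem{FR16}
S.~Fischler and T.~Rivoal, Arithmetic theory of E-operators,
\emph{J. \'Ec. polytech. Math.} 3 (2016), 31--65.

\bibitem{FR26}
S.~Fischler and T.~Rivoal, The ring of values of E-functions is not a field,
arXiv:2610.16603.

\bibitem{FV}
P.~Flajolet and B.~Vall\'ee, Continued fractions, comparison algorithms, and fine
structure constants, in \emph{Constructive, Experimental, and Nonlinear Analysis},
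Amer. Math. Soc., 2000, 53--82.

\bibitem{vdH}
J.~van der Hoeven, Efficient accelero-summation of holonomic functions,
\emph{J. Symbolic Comput.} 42 (2007), 389--428. Revised version with appendices,
2021.

\bibitem{HK}
H.~Huang and M.~Kauers, D-finite numbers, \emph{Int. J. Number Theory} 14 (2018),
1827--1848; arXiv:1611.05901.

\bibitem{MR}
B.~Malgrange and J.-P. Ramis, Fonctions multisommables,
\emph{Ann. Inst. Fourier} 42 (1992), 353--368.

\bibitem{vdPS}
M.~van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential
Equations}, Springer, 2003.

\bibitem{Ram}
S.~Ramanujan, Modular equations and approximations to $\pi$,
\emph{Quart. J. Math.} 45 (1914), 350--372.

\bibitem{Sta}
R.~P. Stanley, Differentiably finite power series, \emph{European J. Combin.} 1
(1980), 175--188.

\end{thebibliography}

\end{document}
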